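\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,nicefrac,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\restate}[3]{\par\medskip\noindent\textbf{#1~\ref{#2}.} {\itshape #3}\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\tsp}{tsp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\odd}{odd}

\title{A Better-than-$\nicefrac32$ Approximation for the Metric Many-visits Path TSP\\ via Efficient Reductions to the TSP}
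\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the {\sc Many-visits Path TSP} consists of $n$ cities with pairwise costs, two distinguished cities $s$ and $t$, and a request $r(v)$, written in binary, for each city $v$. One asks for a cheapest walk from $s$ to $t$ in which each $v$ occurs $r(v)$ times. For metric costs, the best known approximation ratio has been the $\nicefrac32$ of B\'erczi, Mnich and Vincze.

We show that every $\alpha$-approximation for the metric TSP yields an $(\alpha+o(1))$-approximation for the metric {\sc Many-visits Path TSP}, in time polynomial in the binary input size. We also obtain the ratio $\nicefrac32-10^{-34}$, which no algorithm can improve without improving on the TSP itself.

The proof consists of two reductions. The first removes the requests with no loss in the ratio, for tours and paths and also for asymmetric costs. This answers a question of Pillai and Singh. The second reduces the {\sc Path TSP} to the TSP with a loss of $\eps$, in time $2^{\poly(1/\eps)}$ times a polynomial of fixed degree. In all earlier reductions of this kind the degree of the polynomial grows with $1/\eps$, so the vanishing error is new even for single visits.
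\end{abstract}

\section{Introduction}
\label{sec:intro}

In the metric traveling salesman problem (TSP), one looks for a cheapest closed walk through $n$ cities whose pairwise costs obey the triangle inequality. The approximation ratio $\nicefrac32$ of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} stood until Karlin, Klein and Oveis Gharan~\cite{KKO21} lowered it to $\nicefrac32-\eps_0$ for some $\eps_0>10^{-36}$. They later gave a deterministic algorithm with this guarantee~\cite{KKO23}. Gurvits, Klein and Leake~\cite{GKL24} proved that the randomized algorithm achieves some $\eps_0>10^{-34}$.

In the {\sc Path TSP}, the walk has prescribed ends $s$ and $t$. A sequence of results led from Hoogeveen's ratio $\nicefrac53$~\cite{Hoo91} to Zenklusen's $\nicefrac32$~\cite{Zen19}. Traub, Vygen and Zenklusen~\cite{TVZ22} then turned any $\alpha$-approximation for the TSP into an $(\alpha+\eps)$-approximation for the {\sc Path TSP}, for each fixed $\eps>0$. Traub and Vygen~\cite{TV25} gave a second proof, and Li~\cite{Li26} recently gave a third that also covers asymmetric costs. All three guess edges of an optimal path by dynamic programming. The number of edges guessed at once grows with $1/\eps$, and so does the degree of the polynomial in the running time.

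Our subject is the {\sc Many-visits Path TSP}, in which city $v$ has to be visited exactly $r(v)$ times. Its closed version, the {\sc Many-visits TSP}, goes back to Rothkopf~\cite{Rot66}; exact algorithms appear in~\cite{CP84,BKMV20,KLNSW20}. Since the requests are written in binary, making $r(v)$ copies of $v$ is not a polynomial reduction to the single-visit problem. B\'erczi, Mnich and Vincze~\cite{BMV22} gave $\nicefrac32$-approximations for both metric versions. For closed walks, Pillai and Singh~\cite{PS23} went below $\nicefrac32$ by showing that guarantees \emph{relative to the Held--Karp relaxation} carry over from the TSP. They asked whether every approximation guarantee carries over. This distinction matters for paths, where the relaxation has integrality gap at least $\nicefrac32$. As far as we know, $\nicefrac32$ has remained the best ratio for the metric {\sc Many-visits Path TSP}.

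The problem models sequencing tasks with many items of few types. Examples are ordering aircraft on a runway~\cite{Psa80} and scheduling classes of identical jobs with sequence-dependent setup times; see~\cite{BMV22} for further applications.

Our approach draws on approximation schemes for the TSP in metrics of low doubling dimension. Bartal, Gottlieb and Krauthgamer~\cite{BGK16} obtained such a scheme by splitting off dense balls and treating the sparse remainder by dynamic programming. Faster schemes rest on light spanners~\cite{Got15,BLW19}. We use a dense--sparse decomposition in \emph{arbitrary} metrics, and hand the dense parts to the given TSP algorithm.

\subsection*{Our results}

We write $|I|$ for the binary size of the input and $\poly(|I|)$ for a polynomial whose degree is an absolute constant. Our first result is that requests do not affect approximability.

\newcommand{\thmlossless}{For every $\alpha\geq1$, an $\alpha$-approximation for the metric {\sc Path TSP} yields an $\alpha$-approximation for the metric {\sc Many-visits Path TSP}. The reduction makes one call, on an instance with at most $2n^3$ cities, and takes further time $\poly(|I|)$. The same holds for closed walks, and for the asymmetric versions of both problems.}
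\begin{theorem}\label{thm:lossless}\thmlossless\end{theorem}

For closed walks this answers the question of Pillai and Singh. Our main result goes all the way from many-visits paths to single-visit tours.

\newcommand{\thmmain}{Let $1<\alpha\leq\nicefrac32$, and let $\cA$ be a polynomial-time $\alpha$-approximation for the metric TSP. There is a constant $K=K(\alpha)$ such that, for every $\eps\in(0,\nicefrac12]$, the metric {\sc Many-visits Path TSP} has an $(\alpha+\eps)$-approximation that calls $\cA$ fewer than $2n^3$ times, on at most $2n^3$ cities each, and takes further time $2^{(1/\eps)^K}\poly(|I|)$. In particular, it has a polynomial-time approximation with ratio $\alpha+O\big((\log n)^{-1/K}\big)$.}
\begin{theorem}\label{thm:main}\thmmain\end{theorem}

\newcommand{\corratio}{The metric {\sc Many-visits Path TSP} has a randomized polynomial-time algorithm with expected ratio $\nicefrac32-10^{-34}$, and a deterministic one with ratio $\nicefrac32-10^{-36}$.}
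\begin{corollary}\label{cor:ratio}\corratio\end{corollary}

The TSP is the special case in which $r\equiv1$ and $s,t$ are two copies of one city. So Theorem~\ref{thm:main} is best possible up to the term $o(1)$, which we have not been able to remove; see Section~\ref{sec:discussion}.

The numbers in Corollary~\ref{cor:ratio} would also follow from Theorem~\ref{thm:lossless} and~\cite{TVZ22}, with a polynomial of enormous degree. The running time and the vanishing error in Theorem~\ref{thm:main} require a new reduction for the single-visit problem.

\newcommand{\thmpath}{Let $1<\alpha\leq\nicefrac32$, let $\cA$ be an $\alpha$-approximation for the metric TSP, and let $\eta=1/\lceil 3/(\alpha-1)\rceil$. There is a constant $K=K(\alpha)$ such that, for every $\eps\in(0,\nicefrac12]$ and every metric {\sc Path TSP} instance on $n$ cities $V$, one can find a solution of cost at most
\[(\alpha+\eps)\OPT-\eta\diam(V).\]
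The algorithm calls $\cA$ on fewer than $n$ subsets of $V$ and takes further time $2^{(1/\eps)^K}\poly(|I|)$.}
\begin{theorem}\label{thm:path}\thmpath\end{theorem}

The reduction guesses no edges of an optimal solution. It partitions the cities into clusters, covers each cluster by a tour from $\cA$, and joins the clusters by an almost optimal path through one representative of each. This last step is possible because the representatives form a sparse metric. We call a metric on $W$ \emph{$q$-sparse} if every nonempty $X\subseteq W$ has a closed tour of cost at most $q\diam(X)$.

\newcommand{\thmsparse}{Let $0<\eta\leq\nicefrac14$ and let $q\geq2$ be an integer. Given a $q$-sparse metric and two of its points $s,t$, possibly equal, one can find a walk from $s$ to $t$ through all points, of cost at most $1+\eta$ times the minimum, in deterministic time $2^{q^{O(\log(1/\eta))}}\poly(|I|)$.}
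\begin{theorem}\label{thm:sparse}\thmsparse\end{theorem}

Sparse metrics have bounded doubling dimension, so for closed walks the existence of an efficient approximation scheme is known~\cite{BGK16,Got15}. We give a proof because we need prescribed ends, a deterministic algorithm, and the stated dependence on $q$.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Basic notation.}
Let $V$ be a set of $n\geq2$ cities with non-negative rational costs $c$. We assume $c(uw)\leq c(uv)+c(vw)$ for all $u,v,w\in V$, not necessarily distinct. The costs are \emph{metric} if they are also symmetric; in the asymmetric problems only the triangle inequality is required. The cost of a multiset or vector $F$ of edges is $c(F)$, and $F+F'$ is the multiset union.

In single-visit metric instances we set $c(vv)=0$. We may assume that distinct cities have positive distance, since cities at distance zero can be identified and reinserted for free. If this identifies $s$ with $t$, the instance is a TSP instance. We write $B(v,\rho)=\{u\mid c(vu)\leq\rho\}$. For a nonempty set $X$ of cities, $\diam(X)$ is its diameter, $\mst(X)$ is the cost of a minimum spanning tree on $X$, and $\tsp(X)$ is the cost of a cheapest closed walk through $X$. All three are zero if $|X|=1$.

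For a multiset $F$ of edges, $\odd(F)$ is its set of odd-degree vertices. An \emph{$s$-$t$-tour} of a graph is a connected spanning multiset $F$ of its edges with $\odd(F)=\{s\}\triangle\{t\}$; we allow $s=t$. By Euler's theorem, these are the edge multisets of walks from $s$ to $t$ through all vertices. In a metric with $s\neq t$, an $s$-$t$-tour can be shortcut to a Hamiltonian $s$-$t$-path of no greater cost.

\paragraph{Many-visits Path TSP.}
We are given requests $r:V\to\mathbb{Z}_{\geq1}$ and cities $s\neq t$. A walk may stay at $v$ for a further visit at cost $c(vv)$. As in~\cite{BMV22}, the triangle inequality bounds this cost by that of going to another city and back.

A walk is represented by its arc multiplicities $z\in\mathbb{Z}_{\geq0}^{V\times V}$. Write $z^+(v)=\sum_u z(vu)$ and $z^-(v)=\sum_u z(uv)$. A \emph{solution} is such a vector with
\begin{equation}\label{eq:degree}
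 z^+(v)=r(v)-[v=t],\qquad z^-(v)=r(v)-[v=s]\qquad\text{for all }v\in V,
\end{equation}
whose support, viewed as an undirected graph on $V$, is connected. Here a bracket is $1$ if the condition holds and $0$ otherwise. For closed walks the brackets are omitted. We denote the minimum cost of a solution by $\OPT(r)$. Minimizing $c(x)$ over all $x\geq0$ that satisfy~\eqref{eq:degree} is a transportation problem. As in~\cite{BMV22}, we split its optimum into a path and cycles.

\begin{lemma}\label{lem:transport}
In polynomial time one can compute an optimal solution of the transportation problem in the form $x=\chi_{P_0}+\sum_{C\in\cC}\lambda_C\chi_C$. Here $P_0$ is a simple directed $s$-$t$-path (empty for closed walks), $\cC$ consists of at most $2n-1$ simple directed cycles (loops included), and the $\lambda_C$ are positive integers.
\end{lemma}
\begin{proof}
The constraint matrix is totally unimodular of rank $2n-1$. Hence an optimal vertex $x$ is integral and has at most $2n-1$ nonzero entries, and it can be found in polynomial time~\cite{Sch03}. In the path version, $x$ is an $s$-$t$-flow of value one, and subtracting a path leaves a circulation. From the circulation, repeatedly subtract a simple cycle as many times as possible. Each round removes an arc from the support.
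\end{proof}

\paragraph{Covering dense balls.}
The next lemma is a version of Cartan's covering lemma~\cite{Car28}. We use it twice. For $\mu:V\to\mathbb{Q}_{\geq0}$ and $X\subseteq V$, let $\mu(X)=\sum_{v\in X}\mu(v)$.

\begin{lemma}\label{lem:cover}
Given a metric on $V$, weights $\mu:V\to\mathbb{Q}_{\geq0}$ and an integer $p\geq1$, one can compute in polynomial time a set $Z\subseteq V$ of centers and a partition $(C_z)_{z\in Z}$ of $V$ with $z\in C_z$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\sum_{z\in Z}\diam(C_z)\leq 4\mu(V)/p$, and
\item $\mu(B(z,\rho))<p\rho$ whenever $z\in Z$ and $B(z,\rho)$ contains a center other than $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\rho\geq0$ \emph{heavy} for $v$ if $\mu(B(v,\rho))\geq p\rho$. The radius $0$ is heavy. If $\rho$ is heavy, then so is $\mu(B(v,\rho))/p\geq\rho$, and this expression takes at most $n$ values. So there is a largest heavy radius $a(v)$, and it can be computed.

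While some city is unassigned, pick an unassigned $z$ with largest $a(z)$, add it to $Z$, and let $C_z$ consist of the unassigned cities in $B(z,2a(z))$. Any two distinct centers satisfy $c(zz')>2\max\{a(z),a(z')\}$. Hence the balls $B(z,a(z))$, $z\in Z$, are disjoint, and $p\sum_{z\in Z}a(z)\leq\mu(V)$. Since $\diam(C_z)\leq4a(z)$, we get (a). In the situation of (b) we have $\rho>a(z)$, so $\rho$ is not heavy for $z$.
\end{proof}

\section{A Simple Lossless Reduction to Single Visits}
\label{sec:lossless}

Like Pillai and Singh~\cite{PS23}, we fix most of the solution in advance and then make copies of the cities. To accommodate an arbitrary approximation algorithm, the fixed part must be contained in an optimal \emph{integral} solution. The following proximity bound provides this. It is essentially due to Kowalik et al.~\cite{KLNSW20}, who use it for a version of the problem with separate in- and out-degree requirements. We include the proof.

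\begin{lemma}\label{lem:proximity}
Let $x$ be an integral optimal solution of the transportation problem. Some optimal many-visits solution $z$ satisfies $|z(a)-x(a)|\leq n-1$ for every arc $a$.
\end{lemma}
\begin{proof}
Among the optimal solutions, choose $z$ to minimize $\|z-x\|_1$. Fix a set $T$ of $n-1$ arcs in its support that form a spanning tree when directions are ignored.

The integer matrix $z-x$ has zero row and column sums. Decomposing it into simple alternating cycles of the bipartite graph of rows and columns gives $z-x=g_1+\dots+g_m$. Each $g_j$ is a nonzero $\{0,\pm1\}$-matrix with zero row and column sums, and each nonzero entry of $g_j$ has the sign of the corresponding entry of $z-x$.

Both $x+g_j$ and $z-g_j$ lie between $x$ and $z$ in every coordinate. So they are non-negative, and they satisfy~\eqref{eq:degree}. Optimality of $x$ gives $c(g_j)\geq0$. Thus $z-g_j$ costs no more than $z$ and is closer to $x$. By the choice of $z$, its support is disconnected, so it vanishes on some arc $a\in T$. This forces $z(a)=g_j(a)=1$. As $z(a)-x(a)\leq1$, no other $g_i$ is nonzero on $a$. Distinct indices $j$ therefore give distinct arcs of $T$, and $m\leq n-1$.
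\end{proof}

Fixing arcs one by one could leave a city with unequal in- and out-degree requirements. Algorithm~\ref{alg:lossless} fixes whole cycles, so that what remains is again a many-visits instance.

\begin{algorithm}[ht]
\caption{Reducing many visits to single visits.}\label{alg:lossless}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A many-visits instance and an algorithm for the corresponding single-visit problem.
\Statex \textbf{Output:} A solution of the many-visits instance.
\State Compute $x=\chi_{P_0}+\sum_{C\in\cC}\lambda_C\chi_C$ as in Lemma~\ref{lem:transport}.
\State Set $f:=\sum_{C\in\cC}\max\{\lambda_C-n,0\}\chi_C$ and $r'(v):=r(v)-f^+(v)$ for $v\in V$.
\State Make $r'(v)$ copies of each $v$. Going from a copy of $u$ to a different copy of $v$ costs $c(uv)$, also when $u=v$. In the path version, take one copy of $s$ and one of $t$ as the ends.\label{st:copies}
\State Run the single-visit algorithm, and map its output back to a vector $z'\in\mathbb{Z}_{\geq0}^{V\times V}$.
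\State \textbf{return} $z'+f$.
\end{algorithmic}
\end{algorithm}

\restate{Theorem}{thm:lossless}{\thmlossless}

\begin{proof}
We analyze Algorithm~\ref{alg:lossless}.

\paragraph{Feasibility.}
The vector $f$ is a circulation, so $x-f\geq0$ satisfies~\eqref{eq:degree} for $r'$. An arc with $f(a)>0$ lies on a cycle of which $n$ copies remain in $x-f$. Hence
\begin{equation}\label{eq:margin}
 f(a)>0\quad\Longrightarrow\quad x(a)-f(a)\geq n.
\end{equation}
It follows that $r'(v)\geq n$ if $f^+(v)>0$, while $r'(v)=r(v)$ otherwise. So $r'$ is positive.

The costs in Step~\ref{st:copies} inherit the triangle inequality from $c$, and they are symmetric if $c$ is. Hamiltonian paths between the chosen ends (or Hamiltonian cycles) correspond to walks with requests $r'$, at equal cost. Thus $z'$ is a solution for $r'$ with $c(z')\leq\alpha\OPT(r')$, and $z'+f$ is a solution for $r$.

\paragraph{Cost and size.}
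Take $z$ from Lemma~\ref{lem:proximity}. By~\eqref{eq:margin}, $z(a)-f(a)\geq1$ whenever $f(a)>0$. So $z-f$ is non-negative and has the same support as $z$, which makes it a solution for $r'$. Therefore
\begin{equation}\label{eq:residual}
 \OPT(r')\leq\OPT(r)-c(f),
\end{equation}
and $c(z'+f)\leq\alpha(\OPT(r)-c(f))+c(f)\leq\alpha\OPT(r)$.

The vector $x-f$ consists of $P_0$ and at most $n$ copies of each of at most $2n-1$ cycles. Hence $\sum_v r'(v)\leq n+(2n-1)n^2\leq2n^3$, and all steps other than the call take polynomial time.
\end{proof}

\begin{remark}
Hajiaghayi and Yun~\cite{HY26} approximate both the asymmetric TSP and its path version within $6+\sqrt2+\sqrt{15+6\sqrt2}+\eps$, which is below $12.27$ for small $\eps$. Theorem~\ref{thm:lossless} gives the same ratio for the two many-visits problems. Together with Li's reduction~\cite{Li26}, it also shows that every constant ratio for the asymmetric TSP carries over to many-visits paths, up to any fixed $\eps>0$.
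\end{remark}

\section{An \texorpdfstring{$(\alpha+\eps)$}{(alpha+epsilon)}-Approximation for the Metric Many-visits Path TSP}
\label{sec:main}

By Theorem~\ref{thm:lossless}, it remains to treat single visits. Fix a metric {\sc Path TSP} instance $(V,c,s,t)$ and an optimal Hamiltonian $s$-$t$-path $P^\star$, of cost $\OPT>0$. Decreasing $\eps$ by at most a factor of two, we may assume that $1/\eps$ is an integer. Set
\begin{equation}\label{eq:parameters}
 \eta=\frac{1}{\lceil3/(\alpha-1)\rceil},\qquad
 \Theta=\Big(\frac2\eps\Big)^{4/\eta},\qquad
 p=\frac{64\,\Theta}{\eps},\qquad q=2p.
\end{equation}
Then $\eta\leq\nicefrac16$ and $1+\eta\leq\alpha-2\eta$, and $\Theta$, $p$, $q$ are integers.

Let $\cP$ be a partition of $V$ into \emph{clusters}. An edge of $P^\star$ is \emph{exterior} if its ends lie in different clusters. Let $\ext(\cP)$ be the total cost of the exterior edges, and let $k(U)$ be the number of exterior edges with an end in the cluster $U$. Define
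\[
 b(\cP)=\sum_{U\in\cP}k(U)\diam(U),\qquad \Delta(\cP)=\sum_{U\in\cP}\diam(U).
\]
Treating the clusters separately will cost $O(b(\cP)+\Delta(\cP))$. In return, the exterior edges will be paid for with the factor $1+\eta$ in place of $\alpha$. We therefore look for a partition $\cP$, and a set $W$ containing one \emph{representative} of each cluster, such that
\begin{enumerate}[label=(R\arabic*)]
\item the metric on $W$ is $q$-sparse,\label{R1}
\item $\Delta(\cP)\leq\frac{\eps}{8}\OPT$, and\label{R2}
\item $2b(\cP)\leq\eta\ext(\cP)+\frac{\eps}{2}\OPT$.\label{R3}
\end{enumerate}
Offsetting errors against a saving on part of the optimum is the principle behind~\cite{TVZ22}, and \ref{R3} has the same form as the stopping condition of Li~\cite{Li26}. There, the partition depends on $P^\star$ and is searched for by a dynamic program. Here we compute a short list of candidates from the metric alone, and \ref{R1} replaces the guessing of exterior edges.

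\begin{lemma}\label{lem:candidates}
In time polynomial in $|I|$ and $\log p$, one can compute a list of at most $n$ partitions with representatives, each partition coarser than the previous one, such that all of them satisfy~\ref{R1} and at least one satisfies both~\ref{R2} and~\ref{R3}.
\end{lemma}

The proof is given at the end of this section. Algorithm~\ref{alg:path} tries every candidate.

\begin{algorithm}[ht]
\caption{Reducing the metric {\sc Path TSP} to the metric TSP.}\label{alg:path}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A metric $(V,c)$, cities $s\neq t$, an $\alpha$-approximation $\cA$ for the TSP, and $\eps$.
\Statex \textbf{Output:} A Hamiltonian $s$-$t$-path.
\State Compute the list of Lemma~\ref{lem:candidates}.
\State For each cluster $U$ in the list, compute a tour $T_U$ of $U$ with $\cA$ (with $T_U:=\emptyset$ if $|U|=1$).
\For{each partition $\cP$ in the list, with representatives $W$}
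\State Let $s'$ and $t'$ represent the clusters of $s$ and $t$.
\State Compute a $(1+\eta)$-approximate $s'$-$t'$-tour $J$ of $W$ by Theorem~\ref{thm:sparse}.\label{st:sparse}
\State Set $T_\cP:=J+\{ss',t't\}+\sum_{U\in\cP}T_U$, omitting loops.
\EndFor
\State \textbf{return} the cheapest $T_\cP$, shortcut to a Hamiltonian $s$-$t$-path.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:glue}
Each $T_\cP$ is an $s$-$t$-tour of $V$, and
\[
 c(T_\cP)\leq\alpha\OPT-\eta\diam(V)+\big(2b(\cP)-\eta\ext(\cP)\big)+4\Delta(\cP).
\]
\end{lemma}
\begin{proof}
We omit the argument $\cP$ from $\ext$, $b$ and $\Delta$. The tours $T_U$ connect every city to its representative and have even degrees. The walk $J$ connects the representatives, and the edges $ss'$ and $t't$ move its ends to $s$ and $t$. So $T_\cP$ is an $s$-$t$-tour. The two edges cost at most $2\Delta$.

Inside a cluster $U$, the path $P^\star$ consists of $\frac12\big(k(U)+|U\cap\{s,t\}|\big)\leq\frac12k(U)+1$ subpaths, some of which may be single cities. Linking them cyclically, at cost at most $\diam(U)$ per link, gives a closed walk through $U$. Hence
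\[
 \sum_{U\in\cP}c(T_U)\leq\alpha\sum_{U\in\cP}\tsp(U)\leq\alpha\Big(\OPT-\ext+\frac b2+\Delta\Big).
\]
Next, replace each city of $P^\star$ by its representative. This gives a walk from $s'$ to $t'$ through $W$. Edges inside clusters disappear, and an exterior edge between $U$ and $U'$ becomes longer by at most $\diam(U)+\diam(U')$. Thus $c(J)\leq(1+\eta)(\ext+b)$.

Adding up, and using $1+\eta\leq\alpha-2\eta$ and $\frac\alpha2+1+\eta\leq2$, we get
\begin{equation}\label{eq:glue}
 c(T_\cP)\leq\alpha\OPT-2\eta\ext+2b+(\alpha+2)\Delta.
\end{equation}
Finally, the exterior edges form a connected graph on the clusters. Following a simple path in this graph between any two cities shows that $\diam(V)\leq\ext+\Delta$. Apply this to one of the two terms $\eta\ext$ in~\eqref{eq:glue}, and note that $\alpha+2+\eta\leq4$.
\end{proof}

\restate{Theorem}{thm:path}{\thmpath}

\begin{proof}
Run Algorithm~\ref{alg:path}. For a partition satisfying \ref{R2} and~\ref{R3}, Lemma~\ref{lem:glue} gives
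\[
 c(T_\cP)\leq\alpha\OPT-\eta\diam(V)+\frac\eps2\OPT+\frac\eps2\OPT.
\]
The clusters in the list form a laminar family on $V$, so at most $n-1$ of them have more than one city. This bounds the number of calls to $\cA$. Step~\ref{st:sparse} is executed at most $n$ times, each time on a $q$-sparse metric by~\ref{R1}. By~\eqref{eq:parameters} and $\eps\leq\nicefrac12$, we have $q\leq(1/\eps)^{8+8/\eta}$. Theorem~\ref{thm:sparse} now gives the running time, with $K=O(\eta^{-1}\log(1/\eta))$.
\end{proof}

\restate{Theorem}{thm:main}{\thmmain}

\begin{proof}
Run Algorithm~\ref{alg:lossless}, using Algorithm~\ref{alg:path} as the single-visit algorithm. The first statement follows from Theorems~\ref{thm:lossless} and~\ref{thm:path}. For the second, choose $1/\eps=\max\{2,\lfloor(\log_2n)^{1/K}\rfloor\}$. Then $2^{(1/\eps)^K}\leq\max\{2^{2^K},n\}$.
\end{proof}

\restate{Corollary}{cor:ratio}{\corratio}

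\begin{proof}
Apply Theorem~\ref{thm:main} to the algorithms of~\cite{GKL24} and~\cite{KKO23}. Their ratios are strictly below the two stated values, so a sufficiently small constant $\eps$ works. The list of partitions does not depend on the answers of $\cA$. Hence, by linearity of expectation, the analysis also applies when the guarantee of $\cA$ holds in expectation.
\end{proof}

\begin{remark}\label{rem:diameter}
The single-visit instance in Algorithm~\ref{alg:lossless} contains a copy of every city. By~\eqref{eq:residual} and Theorem~\ref{thm:path}, the many-visits solution therefore costs at most $(\alpha+\eps)\OPT(r)-\eta\diam(V)$, where the diameter is taken over distinct cities. So the ratio is at most $\alpha$, with no loss, whenever $\diam(V)\geq(\eps/\eta)\OPT(r)$.
\end{remark}

\subsubsection*{Growing the clusters}

We now prove Lemma~\ref{lem:candidates}. We first find a partition whose representatives are sparse and whose total diameter is far smaller than \ref{R2} demands. We then use this slack to enlarge the clusters until \ref{R3} holds.

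As in~\cite{Li26}, a known approximate solution serves as a reference. Compute a Hamiltonian cycle $H$ with $c(H)\leq2\mst(V)\leq2\OPT$ by doubling a minimum spanning tree and shortcutting. Orient $H$, and let $\mu(v)$ be the cost of its edge leaving $v$. Apply Lemma~\ref{lem:cover} with this $\mu$ and the $p$ of~\eqref{eq:parameters}. We obtain centers $Z$ and clusters $C_z$ with
\begin{equation}\label{eq:initial}
 \sum_{z\in Z}\diam(C_z)\leq\frac{8\OPT}{p}=\frac{\eps\OPT}{8\Theta}.
\end{equation}

\begin{lemma}\label{lem:centers}
The metric on $Z$, and hence on every subset of $Z$, is $q$-sparse.
\end{lemma}
\begin{proof}
Let $X\subseteq Z$ with $|X|\geq2$. Put $D=\diam(X)$, fix $x\in X$, and let $B=B(x,2D)$. By Lemma~\ref{lem:cover}(b), $\mu(B)<2pD=qD$. We show that $\tsp(X)\leq\mu(B)$.

For $u\in X$, let $u'$ be the next point of $X$ along $H$. Let $Y_u$ be the set of cities on $H$ from $u$ up to, but not including, $u'$. If $Y_u\subseteq B$, then $\mu(Y_u\cap B)$ is the length of this stretch of $H$, which is at least $c(uu')$. Otherwise, let $v$ be the first city of the stretch outside $B$. The cities before $v$ lie in $B$, so
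\[
 \mu(Y_u\cap B)\geq c(uv)\geq c(xv)-c(xu)>D\geq c(uu').
\]
The sets $Y_u$ are disjoint, so $\tsp(X)\leq\sum_{u\in X}c(uu')\leq\mu(B)$.
\end{proof}

For a union $U$ of initial clusters, define its \emph{weight} as $w(U)=\sum_{z\in Z\cap U}\diam(C_z)$. We run the following process for times $\theta\in[1,\Theta]$. It maintains a partition and a number $y(v)$ for each city.
\begin{itemize}
\item At time $1$, the partition is $(C_z)_{z\in Z}$ and $y\equiv0$.
\item Each $y(v)$ grows at rate $w(U)/2$, where $U$ is the current cluster of $v$.
\item Whenever cities $u,u'$ in different clusters satisfy $y(u)+y(u')=c(uu')$, their clusters are merged. Simultaneous merges are performed one after another.
\end{itemize}
Let $\cP_\theta$ be the partition after all merges at time $\theta$. The process is moat growing in the sense of Goemans and Williamson~\cite{GW95}, with rates proportional to size as in the ball construction of Jerrard~\cite{Jer99} and Sandier~\cite{San98}. Its analysis is a region-growing argument in the style of~\cite{LR99}.

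\begin{lemma}\label{lem:invariant}
At every time $\theta$, each cluster $U$ satisfies
\begin{equation}\label{eq:invariant}
 c(uv)+y(u)+y(v)\leq\theta\,w(U)\qquad\text{for all }u,v\in U,\text{ including }u=v.
\end{equation}
In particular, $\diam(U)\leq\theta\,w(U)$.
\end{lemma}
\begin{proof}
This holds at time $1$. Between merges, both sides of~\eqref{eq:invariant} grow at rate $w(U)$. Suppose that $U\ni u$ and $U'\ni u'$ are merged because $c(uu')=y(u)+y(u')$. For $v\in U$ and $v'\in U'$, the triangle inequality gives
\[
 c(vv')+y(v)+y(v')\leq\big(c(vu)+y(v)+y(u)\big)+\big(c(u'v')+y(u')+y(v')\big)\leq\theta\,w(U)+\theta\,w(U').
\]
The right side is $\theta\,w(U\cup U')$. For pairs within $U$ or within $U'$, the bound only becomes weaker.
\end{proof}

\begin{lemma}\label{lem:goodtime}
For some $\theta\in[1,\Theta]$, the partition $\cP_\theta$ satisfies~\ref{R3}.
\end{lemma}
\begin{proof}
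Define
\[
 m(\theta)=\sum_{uv}\big(c(uv)-y(u)-y(v)\big),\qquad \psi(\theta)=\eta\,m(\theta)+\frac\eps2\OPT,
\]
where the sum is over the edges of $P^\star$ that are exterior for $\cP_\theta$. By the merging rule every term is non-negative. So $0\leq m(\theta)\leq\ext(\cP_\theta)\leq\OPT$, and a merge cannot increase $m$. Between merges, Lemma~\ref{lem:invariant} gives
\[
 m'(\theta)=-\frac12\sum_{U\in\cP_\theta}k(U)\,w(U)\leq-\frac{b(\cP_\theta)}{2\theta}.
\]
Suppose that \ref{R3} fails at all times. Then $2b(\cP_\theta)>\psi(\theta)$ throughout, and so $\psi'(\theta)\leq-\frac{\eta}{4\theta}\psi(\theta)$ between merges. Hence $\theta^{\eta/4}\psi(\theta)$ is non-increasing on $[1,\Theta]$. Since $\Theta^{\eta/4}=2/\eps$, we obtain
\[
 \OPT\leq\Theta^{\eta/4}\psi(\Theta)\leq\psi(1)\leq\Big(\eta+\frac\eps2\Big)\OPT<\OPT,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:candidates}]
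List the distinct partitions $\cP_\theta$; there are at most $n$. Represent each cluster by any center that it contains. Lemma~\ref{lem:centers} gives~\ref{R1}. By Lemma~\ref{lem:invariant} and~\eqref{eq:initial}, $\Delta(\cP_\theta)\leq\Theta\,w(V)\leq\frac\eps8\OPT$ for every $\theta$, which is~\ref{R2}. Lemma~\ref{lem:goodtime} gives~\ref{R3} for some member of the list.

To simulate the process, scale the costs to integers and jump from one merge to the next. The waiting time is the minimum of
\[
 \frac{2\big(c(uu')-y(u)-y(u')\big)}{w(U)+w(U')}
\]
over cities $u\in U$, $u'\in U'$ in different clusters with $w(U)+w(U')>0$. We stop if there is no such pair or if the next merge would come after time $\Theta$. Each of the fewer than $n$ jumps multiplies the common denominator of $\theta$ and $y$ by at most $w(V)$. So all numbers have polynomial size.
\end{proof}

\section{Approximation Algorithm for the Path TSP in Sparse Metrics}
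\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. We follow the scheme that Klein~\cite{Kle08} used for planar graphs: pass to a light spanner, contract a cheap set of edges, and solve the resulting instance of small treewidth exactly. In our setting, the edges to contract come from a second application of Lemma~\ref{lem:cover}.

Throughout, $(W,c)$ is a $q$-sparse metric with $|W|\geq2$, and $\OPT$ is the minimum cost of an $s$-$t$-tour of $W$. Note that $\mst(W)\leq\OPT$. Balls are taken in $W$, and the symbols $p$, $\mu$ and $Z$ are defined afresh.

\subsection{Metric background}

A metric has \emph{doubling dimension} at most $d$ if every ball can be covered by $2^d$ balls of half its radius.

\begin{lemma}\label{lem:packing}
Let $\rho>0$ and let $X\subseteq W$ have diameter at most $4\rho$. There is a set $N\subseteq X$ with $|N|\leq4q$ such that every point of $X$ has distance less than $\rho$ from some point of $N$. In particular, $W$ has doubling dimension at most $\log_2(4q)$.
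\end{lemma}
\begin{proof}
Take a maximal $N\subseteq X$ with pairwise distances at least $\rho$. If $|N|\geq2$, then $|N|\rho\leq\tsp(N)\leq4q\rho$. For the last statement, let $X$ be a ball of radius $2\rho$.
\end{proof}

A \emph{$(1+\gamma)$-spanner} is a graph $G$ on $W$, with edge costs $c$, in which any two points $u,v$ are joined by a path of cost at most $(1+\gamma)c(uv)$. The greedy spanner scans all pairs in order of non-decreasing cost and adds a pair as an edge if no such path exists yet. It can be computed in polynomial time.

\begin{theorem}[Borradaile, Le and Wulff-Nilsen~{\cite[Theorem~1]{BLW19}}]\label{thm:spanner}
Let $0<\gamma\leq\nicefrac12$ and $d\geq1$. The greedy $(1+\gamma)$-spanner of a finite metric $W$ of doubling dimension at most $d$ has total cost at most $\gamma^{-O(d)}\mst(W)$.
\end{theorem}

We also use the standard dynamic program on tree decompositions. Given a connected graph with non-negative edge costs and a tree decomposition with bags of size at most $h$, it finds a cheapest $s$-$t$-tour in time $h^{O(h)}$ times a polynomial of fixed degree. Each edge is taken zero, one or two times. A state records the degree parities of the vertices in the bag and their partition into connected components. A vertex may be forgotten only if its parity is correct and, except at the root, its component still meets the bag. This is the Steiner tree program of~\cite[Section~7.3]{CFK15} with one parity bit per vertex; see also~\cite{Kle08}.

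\subsection{The algorithm}

\begin{algorithm}[ht]
\caption{A $(1+\eta)$-approximation for $s$-$t$-tours in sparse metrics.}\label{alg:sparse}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A $q$-sparse metric $(W,c)$, points $s,t\in W$, and $\eta$.
\Statex \textbf{Output:} An $s$-$t$-tour of $W$.
\State Set $\gamma:=\eta/3$ and compute the greedy $(1+\gamma)$-spanner $G$.
\State Set $p:=\lceil16q\,c(G)/(\gamma\mst(W))\rceil$. Let $\mu(v)$ be the total cost of the edges of $G$ at $v$.
\State Apply Lemma~\ref{lem:cover} to obtain centers $Z$ and clusters $(C_z)_{z\in Z}$.
\State Take a minimum spanning tree on each $C_z$ and replace each of its edges by a shortest path in $G$. Let $F$ be the union of these paths.
\State Obtain $G'$ from $G$ by contracting each component of $(W,F)$ to a node. Let $s',t'$ be the nodes containing $s,t$.
\State Compute a cheapest $s'$-$t'$-tour $J$ of $G'$, and view it as a multiset of edges of $G$.\label{st:dp}
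\State Find $F'\subseteq F$ with $\odd(F')=\odd(J+F)\triangle\{s\}\triangle\{t\}$.\label{st:join}
\State \textbf{return} $J+F+F'$.
\end{algorithmic}
\end{algorithm}

The method is given as Algorithm~\ref{alg:sparse}. To carry out Step~\ref{st:dp} efficiently, we show that $G'$ has treewidth $O(pq)$. We identify each node of $G'$ with the subset of $W$ that it represents. Every node is connected in $G$, and it contains a center because $F$ connects each cluster. Put $\ell=16pq$. The choice of a smallest ball in the next proof is a familiar way to obtain geometric separators; see, for instance,~\cite{HP11}.

\begin{lemma}\label{lem:separator}
For every set $S$ of $\ell$ nodes of $G'$, one can find in polynomial time a set $Q$ of fewer than $2p$ nodes such that each component of $G'-Q$ contains at most $\ell-2p$ nodes of $S$.
\end{lemma}
\begin{proof}
Mark one center in each node of $S$. Among all balls centered in $Z$ that contain at least $2p$ marked centers, let $B(x,\rho)$ have the smallest radius. It contains a center other than $x$. Hence $\rho>0$, and Lemma~\ref{lem:cover}(b) gives $\mu(B(x,2\rho))<2p\rho$.

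An edge $uv$ of $G$ with $c(xu)\leq c(xv)$ leaves $B(x,\sigma)$ exactly if $c(xu)\leq\sigma<c(xv)$. These values of $\sigma$ form an interval of length at most $c(uv)$, and the interval meets $[\rho,2\rho)$ only if $u\in B(x,2\rho)$. Writing $\delta_G(X)$ for the set of edges of $G$ leaving $X$, we get
\[
 \int_\rho^{2\rho}\big|\delta_G(B(x,\sigma))\big|\,d\sigma\leq\mu(B(x,2\rho))<2p\rho.
\]
So for some $\sigma\in[\rho,2\rho)$, fewer than $2p$ edges leave $B(x,\sigma)$. There are at most $|W|$ different balls around $x$ to test. Let $Q$ consist of the nodes that contain the inner ends of these edges.

The union of the nodes of a component of $G'-Q$ is connected in $G$ and contains none of these inner ends. It therefore lies entirely inside or entirely outside $B(x,\sigma)$. A component outside misses the marked centers in $B(x,\rho)$, so it contains at most $\ell-2p$ nodes of $S$.

For a component inside, apply Lemma~\ref{lem:packing} to $Z\cap B(x,2\rho)$. This set is covered by at most $4q$ balls that are centered in $Z$ and have radius less than $\rho$. By the choice of $\rho$, each of them contains fewer than $2p$ marked centers. So the component contains fewer than $8pq\leq\ell-2p$ nodes of $S$.
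\end{proof}

\begin{lemma}\label{lem:treewidth}
A tree decomposition of $G'$ with bags of size at most $\ell+2p$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We use the usual recursion~\cite{RS95}. For a set $D$ of nodes, let $N(D)$ be its set of neighbors outside $D$. Given a nonempty connected set $D$ with $|N(D)|\leq\ell$, we construct a decomposition of $G'[D\cup N(D)]$ whose root bag contains $N(D)$. The first call has all nodes in $D$.

If $|N(D)|<\ell$, let $R$ consist of any one node of $D$. Every component $D'$ of $G'[D\setminus R]$ then has $|N(D')|\leq\ell$.

If $|N(D)|=\ell$, apply Lemma~\ref{lem:separator} to $S=N(D)$ and let $R=Q\cap D$. A component $D'$ of $G'[D\setminus R]$ lies in a single component of $G'-Q$. Each neighbor of $D'$ either belongs to $Q$ or is a node of $S$ in that component. Thus $|N(D')|<2p+(\ell-2p)=\ell$. In particular $D'\neq D$, so $R\neq\emptyset$.

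In both cases, take $N(D)\cup R$ as the root bag and attach the decompositions for all components $D'$. This is a tree decomposition because $N(D')\subseteq N(D)\cup R$. The sets $R$ of different calls are nonempty and disjoint, so there are at most $|W|$ calls.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

\restate{Theorem}{thm:sparse}{\thmsparse}

\begin{proof}
The case of one point is trivial. Otherwise we run Algorithm~\ref{alg:sparse}.

\paragraph{Feasibility.}
The multiset $J+F$ is connected and spans $W$. Let $X$ be a node of $G'$. The number of vertices of $\odd(J+F)$ in $X$ has the parity of the degree of $X$ in $J$. This degree is odd exactly if $X$ contains one element of $\{s\}\triangle\{t\}$. So $\odd(J+F)\triangle\{s\}\triangle\{t\}$ meets every component of $(W,F)$ in an even number of vertices. Hence the set $F'$ in Step~\ref{st:join} exists, and it can be found within a spanning forest of $F$. The output is an $s$-$t$-tour.

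\paragraph{Cost.}
By sparsity, Lemma~\ref{lem:cover}(a), and $\mu(W)=2c(G)$,
\[
 c(F)\leq(1+\gamma)\sum_{z\in Z}\mst(C_z)\leq2q\sum_{z\in Z}\diam(C_z)\leq\frac{16q\,c(G)}{p}\leq\gamma\mst(W)\leq\gamma\OPT.
\]
Replacing the edges of an optimal $s$-$t$-tour by shortest paths in $G$, and then contracting $F$, gives an $s'$-$t'$-tour of $G'$. Thus $c(J)\leq(1+\gamma)\OPT$. The output costs at most $c(J)+2c(F)\leq(1+3\gamma)\OPT=(1+\eta)\OPT$.

\paragraph{Running time.}
Lemma~\ref{lem:packing} and Theorem~\ref{thm:spanner} give $c(G)/\mst(W)\leq\gamma^{-O(\log q)}=q^{O(\log(1/\eta))}$. So $p$, and with it the bag size $h=\ell+2p$ in Lemma~\ref{lem:treewidth}, is at most $q^{O(\log(1/\eta))}$. Step~\ref{st:dp} takes time $h^{O(h)}\poly(|I|)$, and this also bounds the time for the other steps.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that the metric {\sc Many-visits Path TSP} is exactly as approximable as the metric {\sc Path TSP}, and that both inherit every polynomial-time guarantee for the metric TSP up to a term that tends to zero with $n$. This brings the many-visits ratio below $\nicefrac32$, and any future progress on the TSP will carry over.

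The ideal statement would be that an $\alpha$-approximation for the TSP gives an $\alpha$-approximation for the {\sc Many-visits Path TSP}, with no error term. We have neither proved nor refuted it. By Theorem~\ref{thm:lossless} it is equivalent to its single-visit case. By Remark~\ref{rem:diameter}, our algorithm can exceed the ratio $\alpha$ only on instances of diameter $O\big(\OPT/(\log n)^{1/K}\big)$. Even a reduction that is polynomial in $1/\eps$ seems to need a further idea. Every metric on $n$ points is $n$-sparse and the metric TSP is $\mathsf{APX}$-hard~\cite{PY93}, so for small $\eta$ the running time in Theorem~\ref{thm:sparse} cannot be made polynomial in $q$ unless $\mathsf{P}=\mathsf{NP}$.

For asymmetric costs, it is open whether the reduction of Li~\cite{Li26} can be made to run in time $f(\eps)\poly(|I|)$. Theorem~\ref{thm:lossless} would extend such a result to many visits.

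\end{document}
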